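# Degree-Weighted Social Learning on Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study DeGroot learning in which a neighbor of degree $d$ receives weight $d^\alpha$, on sparse random networks whose degrees follow a power law with exponent $\tau$. For every real $\alpha$ and every $\tau>2$, we find the exact threshold for wisdom and the exact growth exponents of accuracy and consensus time. The expected learning matrix can predict bounded consensus time when the true time is a power of the population. When $2<\tau<3$, no monotone weighting rule is both nearly efficient and fast, but a rule that favors moderately connected neighbors is both. (JEL D83, D85)

## 1. Introduction

Two questions organize the theory of learning by repeated averaging (DeGroot 1974). One is whether the consensus is close to the truth (Golub and Jackson 2010). The other is how long it takes to form (Golub and Jackson 2012). Cheng, Han, Tong, Wu, and Xing (2025) ask how the answers change when agents weight a neighbor of degree $d$ by $d^\alpha$. They prove that a large random network behaves like its expectation, and they find a trade-off between wisdom and speed in the expected network.

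Their asymptotic theorem requires all expected degrees to be comparable and much larger than $\sqrt{n\log n}$. In such a network every influence has order $1/n$ for each fixed $\alpha$, so society is always wise. Attitudes toward popularity matter most in the opposite situation, where a few hubs have very many links and most agents have a handful.

This paper solves the model in that situation. Our networks have bounded average degree, a power-law degree distribution with exponent $\tau>2$, and any bounded amount of homophily.

**Wisdom.** Society is wise exactly when $\alpha\le\alpha_c$, where $\alpha_c=\tau-1$ for $\tau<3$ and $\alpha_c=\tau-2$ for $\tau\ge3$. Wisdom can be very weak. For $\tau-2\le\alpha\le\alpha_c$, the consensus is only as accurate as an average of about $\log^2n$ signals.

**Convergence Speed.** Consensus takes $n^{\theta+o(1)}$ rounds, and we give $\theta$ in closed form. The delay comes from echo chambers, small sets of agents who listen almost entirely to each other. For $\tau>3$, every departure from equal weighting causes a polynomial delay. For $\tau<3$, mild deference to popularity causes such a delay, while strong deference removes it.

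**Trade-off Between Wisdom and Convergence Speed.** For $2<\tau<3$, equal weighting is fast but wastes most of society's information. We show that no increasing rule recovers that information, and we find the sharp price in time that any decreasing rule pays to recover it. The trade-off is a consequence of monotonicity: a hump-shaped rule is optimal in both respects, up to logarithmic factors.

*Table 1. Wisdom and speed under the rule $d^\alpha$.*

| | $\alpha<0$ | $\alpha=0$ | $0<\alpha<\tau-2$ | $\tau-2<\alpha\le\tau-1$ | $\alpha>\tau-1$ |
|---|---|---|---|---|---|
| $2<\tau<3$ | wise, slow | wise, fast | wise, slow | barely wise, fast | unwise, fast |
| $\tau>3$ | wise, slow | wise, fast | wise, slow | unwise, slow | unwise, slow |

*Notes:* "Fast" means at most a power of $\log n$, and "slow" means a positive power of $n$. Theorem 1 also covers $\alpha=\tau-2$ and $\tau=3$.

### Literature Review

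The closest work is Cheng et al. (2025), whose learning rule and measure of speed we adopt. Bullo, Fagnani, and Franci (2020) study wisdom in preferential attachment networks under equal weighting.

The learning matrix is also the transition matrix of the degree-biased random walk. Physicists have studied this walk by mean-field approximation, perturbation theory, and simulation (Fronczak and Fronczak 2009; Zlatić, Gabrielli, and Caldarelli 2010; Bonaventura, Nicosia, and Latora 2014). Baronchelli and Pastor-Satorras (2010) observed numerically that mean-field theory fails on scale-free networks. They attributed the failure to traps at hubs and at pairs of adjacent hubs, and called for a theory that accounts for them. Theorem 1 provides one for the relaxation time.

For $\tau>3$, our accuracy exponents agree with a moment ratio that Baronchelli, Castellano, and Pastor-Satorras (2011) computed in a mean-field analysis of the voter model. Bartha, Komjáthy, and Valesin (2023) prove phase diagrams for a different degree-dependent process, the contact process. We know of no earlier derivation of our speed exponents for $\alpha\neq0$.

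For unweighted walks, polylogarithmic mixing is known on the Erdős–Rényi giant component (Fountoulakis and Reed 2008; Benjamini, Kozma, and Wormald 2014). Fernley (2022) proves it for the variable-speed walk on a class of scale-free graphs, and our Lemma A.4 is in the same spirit. We borrow two techniques. One is cutting a connected graph into small pieces and adding random links (Krivelevich, Reichman, and Samotij 2015). The other is the sampling of quadratic forms (Spielman and Srivastava 2011; Tropp 2012).

## 2. Model: Scale-Free Networks and Degree-Weighted Learning

**Random Networks.** Fix $\tau>2$. Agent $i\in\{1,\dots,n\}$ has *popularity*
$$w_i=(n/i)^{1/(\tau-1)}.$$
Each pair $i\ne j$ is linked independently with probability $p_{ij}$. The adjacency matrix is $\mathbf A$, and $d_i$ is the realized degree of $i$. "With high probability" (whp) means with probability tending to one as $n\to\infty$.

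**Assumption 1 (Scale-free linking).** There are constants $\underline p,\overline p>0$ such that
$$\underline p\,\min\{1,w_iw_j/n\}\le p_{ij}\le\overline p\,\min\{1,w_iw_j/n\}.$$

**Assumption 2 (Giant component).** There are constants $W,\varepsilon,\kappa>0$ such that the random network on $\{i:w_i<W\}$ with link probabilities $(1-\varepsilon)p_{ij}$ has, whp, a component with at least $\kappa n$ agents.

Under Assumption 1, agent $i$ has expected degree of order $w_i$. The assumption covers the model of Chung and Lu (2002). It also covers degree-corrected block models, $p_{ij}=\min\{1,P_{k_ik_j}w_iw_j/n\}$, with any assignment $k_i$ of agents to groups, provided the entries of $P$ lie between two positive constants.

Assumption 2 is a supercriticality condition. It is automatic for $\tau\le3$, and it holds for $\tau>3$ whenever $\underline p>(\tau-3)/(\tau-1)$; see Appendix A. Learning takes place on the largest component, $\mathcal G$.

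**Degree-Weighted Updating.** A *rule* is a function $\phi:\{1,2,\dots\}\to(0,\infty)$. Beliefs follow $\mathbf b(t)=\mathbf T^t\mathbf b(0)$, where
$$T_{ij}=\frac{A_{ij}\phi(d_j)}{\sum_kA_{ik}\phi(d_k)}.$$
Give the link $ij$ the *conductance* $c_{ij}=\phi(d_i)\phi(d_j)$, and put
$$\mu_i=\sum_jA_{ij}c_{ij},\qquad Z=\sum_{i\in\mathcal G}\mu_i,\qquad s_i=\mu_i/Z.$$
Then $\mathbf T$ is reversible with respect to $\mu$. When $\mathbf T$ is aperiodic, beliefs converge to $b(\infty)=\sum_is_ib_i(0)$, so $s_i$ is the *influence* of $i$.

**Definition 1 (Accuracy and wisdom).** The *effective sample size* is $n_{\rm eff}=1/\sum_is_i^2$. Society is *wise* if $n_{\rm eff}\to\infty$ in probability.

If initial beliefs are i.i.d. unbiased signals of variance one, the mean squared error of the consensus is $1/n_{\rm eff}$. Wisdom is equivalent to $\max_is_i\to0$, the criterion of Golub and Jackson (2010).

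**Definition 2 (Consensus time).** Let $\lambda_2$ be the second-largest eigenvalue of $\mathbf T$ in modulus. The *consensus time* is $t_*=1/(1-|\lambda_2|)$.

For power rules, $t_*$ agrees up to a logarithmic factor with the number of rounds needed to bring every belief within $1/4$ of the consensus, from any start in $[0,1]^{\mathcal G}$ (Levin and Peres 2017, Chapter 12).

We write $X\lesssim Y$ if $X\le Y(\log n)^C$ for a constant $C$, and $X\approx Y$ if also $Y\lesssim X$. We write $X\asymp Y$ if the ratio lies between two positive constants. We write $X\asymp_PY$ if the ratio and its inverse are bounded in probability.

## 3. General Results

Let $\alpha_c=\tau-1$ if $\tau<3$, and $\alpha_c=\tau-2$ if $\tau\ge3$. Define
$$
\theta(\alpha,\tau)=
\begin{cases}
\dfrac{|\alpha|}{\tau-1}, & \alpha\le0,\\[2ex]
\dfrac{1-\sqrt{1-4\alpha(\tau-2-\alpha)}}{2(\tau-1)}, & 2<\tau\le3,\ \ 0<\alpha<\tau-2,\\[2ex]
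0, & 2<\tau\le3,\ \ \alpha\ge\tau-2,\\[1ex]
\max\left\{\dfrac{\alpha}{\tau-1},\ \dfrac{2\alpha-1}{2(\tau-2)}\right\}, & \tau>3,\ \ \alpha>0.
\end{cases}
$$

**Theorem 1.** *Suppose Assumptions 1 and 2 hold, and let $\phi(d)=d^\alpha$ with $\alpha\in\mathbb R$.*

1. ***Accuracy.***
$$
\begin{aligned}
n_{\rm eff}&\approx\min\{n,\ n^{2(\tau-2-\alpha)/(\tau-1)}\}\ \text{ whp} &&\text{if }\alpha<\tau-2,\\
n_{\rm eff}&\asymp_P\log^2n &&\text{if }\tau-2\le\alpha\le\alpha_c,\\
n_{\rm eff}&\asymp_P1 &&\text{if }\alpha>\alpha_c.
\end{aligned}
$$

2. ***Convergence speed.*** *In probability, $\log t_*/\log n\to\theta(\alpha,\tau)$. If $\tau\ne3$, then $t_*\approx n^{\theta(\alpha,\tau)}$ whp.*

**Sketch of Proof.** The proof is in Appendix B. Here we explain informally where the square root comes from.

Let $0<\alpha<\tau-2<1$. An agent of popularity $x$ has $\mu_i$ of order $x^{1+\alpha}$. Suppose her effective conductance to the rest of society is $x^\gamma$. Her opinion then persists for $x^{\vartheta}$ rounds, where $\vartheta=1+\alpha-\gamma$.

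She has about $xy^{-(\tau-2)}$ neighbors of popularity $y$. The flow through such a neighbor is limited by the link, which has conductance $(xy)^\alpha$. It is also limited by $y^\gamma$, because the neighbor sits in a smaller echo chamber of its own. This suggests
$$x^\gamma=\max_y\ xy^{-(\tau-2)}\min\{(xy)^\alpha,\ y^\gamma\}.$$
The maximum occurs where the two limits coincide. Solving gives $\vartheta(1-\vartheta)=\alpha(\tau-2-\alpha)$, and the slowest agent is the largest hub.

For the lower bound on $t_*$, we cut the network around the nested echo chambers of that hub. For the upper bound, we prove a Poincaré inequality among low-degree agents and extend it to higher degrees by induction. $\square$

**Remark 1.** The theorem is unchanged if every agent keeps a common fixed weight in $(0,1)$ on her own belief. Influences are the same, and our lower bounds on $t_*$ come from eigenvalues near $+1$.

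## 4. Applications

Assumptions 1 and 2 remain in force. Proofs are in Appendix C.

### 4.1 Influence and Wisdom

**Proposition 1.** *Under the rule $d^\alpha$, society is wise if and only if $\alpha\le\alpha_c$. If $\tau>3$ and $\alpha>\alpha_c$, the influence of the most popular agent nevertheless vanishes: $s_1=O_P((\log n)^{-\alpha/(\tau-2)})$.*

**Key Takeaway on Wisdom.** Wisdom can fail without the largest hub taking over. For $\tau>3$, influence is captured by pairs of well-connected agents who happen to be linked. For $\tau<3$, links between hubs are so common that the hubs share influence. This sustains a weak form of wisdom on the whole interval $\tau-2\le\alpha\le\tau-1$.

### 4.2 Convergence Speed

Each positive branch of $\theta$ has its own echo chamber.

- For $\alpha<0$, it is a pair of agents whose only outside contact is a hub, whom they discount.
- For $\tau\le3$ and $0<\alpha<\tau-2$, it is the nested structure described in Section 3.
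- For $\tau>3$ and $0<\alpha\le(\tau-1)/2$, it is the largest hub with its followers.
- For $\tau>3$ and $\alpha>(\tau-1)/2$, it is a linked pair of agents of degree about $n^{1/(2\tau-4)}$, with their followers.

Let $\mathbf T^*$ be the expected learning matrix of Cheng et al. (2025), obtained by replacing $\mathbf A$ with $\mathbb E\mathbf A$ in the definitions of the degrees and of $\mathbf T$.

**Proposition 2.** *Let $\phi(d)=d^\alpha$.*

1. *If $\alpha<\tau-2$, then $\mathbf T^*$ has bounded consensus time.*
2. *Suppose $\theta>0$, and let initial beliefs be i.i.d. with variance one. For every $\varepsilon>0$, whp some agent $u$ has $\mathbb E[(b_u(t)-b(\infty))^2\mid\mathbf A]\ge n^{-\varepsilon}$ for all even $t\le n^{\theta-\varepsilon}$.*

**Key Takeaway on Convergence Speed.** For every nonzero $\alpha<\tau-2$, the expected network misses the consensus time by a power of $n$. The delay occurs with ordinary independent signals. Bounded homophily has no effect on its exponent.

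### 4.3 Trade-off Between Wisdom and Convergence Speed

For $\tau\ge3$, Theorem 1 shows that equal weighting attains the best exponents for both accuracy and time. For $2<\tau<3$, it gives only $n_{\rm eff}\approx n^{2(\tau-2)/(\tau-1)}$. We now ask what other rules can achieve, allowing them to depend on $n$.

**Theorem 2.** *Let $2<\tau<3$. There are constants $c,C>0$ such that the following hold whp.*

1. *Every nondecreasing rule has $n_{\rm eff}\le n^{1-c}$.*
2. *Every nonincreasing rule has $n_{\rm eff}\le C\,t_*^2\,n^{2(\tau-2)/(\tau-1)}$. For each fixed $\alpha\in[(\tau-3)/2,\,0]$, the rule $d^\alpha$ attains this bound up to logarithmic factors.*
3. *Let $\ell=(\log n)^{2/(3-\tau)}$. The rule with $\phi(d)=n$ for $\ell\le d\le\ell\log n$, and $\phi(d)=1$ otherwise, has $n_{\rm eff}\approx n$ and $t_*\approx1$.*

Thus any monotone rule with $n_{\rm eff}\approx n$ needs $t_*\gtrsim n^{(3-\tau)/(2\tau-2)}$. The third rule listens almost only to moderately connected neighbors when there are any, and weights equally otherwise. It discounts hubs without isolating the agents who depend on them.

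**Example 1.** Let $\tau=5/2$. Up to logarithmic factors, the outcomes are as follows.

| Rule | $n_{\rm eff}$ | $t_*$ |
|---|---|---|
| $\alpha=-1/4$ | $n$ | $n^{1/6}$ |
| $\alpha=0$ | $n^{2/3}$ | $1$ |
| $\alpha=1/4$ | $n^{1/3}$ | $n^{(2-\sqrt3)/6}$ |
| $\alpha\ge1/2$ | $1$ | $1$ |
| hump-shaped | $n$ | $1$ |

## 5. Discussion on the Assumptions

The proofs use undirected, independent links. They do not cover $\tau\le2$, or cross-group linking intensities that vanish with $n$.

Two features of the model shape the answers. The exponent for $\alpha<0$ is attained by agents of degree one and two, so it may change if a larger minimum degree is imposed. The threshold $\alpha_c=\tau-1$ reflects the fact that two hubs share at most one link.

The consensus time measures the slowest agents, and we do not determine when a typical agent converges. We also do not determine the powers of $\log n$ hidden in $\approx$. Finally, the hump-shaped rule is tuned to $n$ and $\tau$.

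## 6. Concluding Remarks

In a network with hubs, degree weighting creates local echo chambers, and these set the time to consensus. Accounting for them gives the full phase diagram of the model. It also shows that, when degrees have infinite variance, the trade-off between accuracy and speed binds for every monotone rule and disappears for a suitable non-monotone one. Directed networks and clustered networks are natural next cases.

## Appendix A. Structure of the Realized Network

Put $\beta=\tau-2$ and $\Delta=w_1=n^{1/(1+\beta)}$. The letters $c,C$ denote positive constants that may change from line to line, and $\eta>0$ denotes a sufficiently small constant.

A *level* is a power of two in $[1,\Delta]$. For a level $x$, let $V_x=\{i:x\le w_i<2x\}$, so that $|V_x|\asymp nx^{-1-\beta}$. Define
$$N(x,y)=|V_y|\min\{1,xy/n\}\asymp\min\{xy^{-\beta},\ ny^{-1-\beta}\}.$$

We use the rank-one case of Bollobás, Janson, and Riordan (2007, Theorem 3.1). Suppose $k\to\infty$ vertices carry numbers $v_i$ in a fixed compact subset of $(0,\infty)$, whose empirical law converges to the law of $v$. Suppose links are independent with probabilities $\lambda_kv_iv_j/k$, where $\lambda_k\to\lambda$ and $\lambda\mathbb Ev^2>1$. Then whp some component has at least $ck$ vertices.

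Hence Assumption 2 holds if $\underline p\lim_n n^{-1}\sum_{w_i<W}w_i^2>1$ for some $W$. As $W\to\infty$, the limit in this expression tends to infinity for $\tau\le3$, and to $(\tau-1)/(\tau-3)$ for $\tau>3$.

**Lemma A.1 (Counts).** *Whp the following hold for all levels $x,y$ and all $i\in V_x$.*

*(a) Agent $i$ has at most $C(N(x,y)+\log n)$ neighbors in $V_y$. It has at least $cN(x,y)$ if $N(x,y)\ge C\log n$.*

*(b) We have $d_i\le C(w_i+\log n)$, and $d_i\ge cw_i$ if $w_i\ge C\log n$. Hence $d_i\approx w_i$ on $\mathcal G$. There are at most $Cn$ links.*

*(c) There are at least $c\Delta$ paths $1,u,v$ with $d_u=2$ and $d_v=1$.*

*In addition, for every $z\ge1$:*

*(d) The expected number of links with $w_iw_j>z$ is at most $Cnz^{-\beta}\log n$.*

*Proof.* Parts (a) and (b) follow from Chernoff's inequality and a union bound.

For (c), delete agent 1 and count the components that consist of one link inside $V_1$. The mean is at least $cn$. Changing one pair changes the count by at most two, so the Efron–Stein inequality bounds the variance by $C\sum p_{ij}\le Cn$. Thus whp there are at least $cn$ such components. Independently, each has exactly one link to agent 1 with probability at least $c\Delta/n$. Chernoff's inequality gives (c).

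For (d), the expected number of links between $V_x$ and $V_y$ is at most $Cn(xy)^{-\beta}$. Sum over levels with $4xy>z$. $\square$

To control both ends of the spectrum at once, fix a sign $\sigma\in\{1,-1\}$. For a function $f$ on agents, the *energy* of the pair $ij$ is $(f_i-\sigma f_j)^2$. A number $m$ is *admissible* if $\sigma m=m$. Subtracting an admissible number from $f$ changes no energy. We often use
$$g_i^2\le2(g_i-\sigma g_j)^2+2g_j^2.\tag{A.1}$$
Every whp inequality below holds simultaneously for all $f$ and both signs.

**Lemma A.2 (Sampling).** *Let $l_e$ be linear forms on a space of dimension at most $n$. Let $\xi_e$ be independent Bernoulli$(p)$ variables, and put $Q=p\sum_el_e^2$. If $l_e^2\le Q/(40\log n)$ for all $e$, then $\sum_e\xi_el_e^2\ge Q/2$ with probability at least $1-n^{-4}$.*

*Proof.* We use the matrix Chernoff bound (Tropp 2012, Theorem 1.1). If independent positive semidefinite $k\times k$ matrices have norms at most $R$ and their means sum to the identity, then their sum has an eigenvalue below $1/2$ with probability at most $ke^{-1/(8R)}$. Apply this modulo the kernel of $Q$, in coordinates where $Q$ is the identity. $\square$

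We also need a partition fact. A connected graph with at least $L$ vertices and maximum degree $D$ splits into connected *pieces* with between $L$ and $(D+2)L$ vertices. To see this, root a spanning tree and repeatedly remove a minimal descendant subtree with at least $L$ vertices. Then merge any remainder with an adjacent piece.

**Lemma A.3 (Core).** *Let $U$ be a deterministic set of at least $n^\eta$ agents, with $p_{ij}\asymp1/|U|$ on $U$. Suppose that, for some $\varepsilon>0$, the network on $U$ with probabilities $(1-\varepsilon)p_{ij}$ whp has a component of size at least $c|U|$. Then there is a random connected set $K\subset U$ with the following properties.*

*(a) Whp $|K|\ge c|U|$, and every $f$ has an admissible $m$ such that*
$$\sum_{i\in K}(f_i-m)^2\lesssim\sum_{\text{links }ij\text{ in }K}(f_i-\sigma f_j)^2.$$

*(b) Condition on $K$ and on the links inside $K$ and inside its complement. Then the pairs $i\in K$, $j\notin K$ are linked independently. The probability is $p_{ij}$ if $j\notin U$, and at least $c/|U|$ if $j\in U$.*

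*Proof.* Let $q=\varepsilon\min_Up_{ij}$. Write the network on $U$ as the union of independent networks $G_1$ and $G_2$, with link probabilities $(p_{ij}-q)/(1-q)\ge(1-\varepsilon)p_{ij}$ and $q$. Let $K$ be the largest component of $G_1$. This gives (b) and the size bound.

Degrees within $U$ are $O(\log n)$ whp. Split $K$ into $G_1$-connected pieces of sizes between $\log^2n$ and $C\log^3n$, each with a rooted spanning tree. Given $f$, let $h_i=\sigma^{{\rm depth}(i)}f_{{\rm root}(i)}$. Write $D(f)$ for the right side of (a). Summing along tree paths gives
$$\sum_K(f_i-h_i)^2\lesssim D(f).\tag{A.2}$$

The functions $h$ form a linear space determined by $G_1$. Let $m$ be the mean of $h$ on $K$ if $\sigma=1$, and $m=0$ otherwise. In both cases,
$$Q(h):=q\sum_{i<j\text{ in }K}(h_i-\sigma h_j)^2\ge q(|K|-2)\sum_K(h_i-m)^2\ge c\sum_K(h_i-m)^2.$$
Since $|h_i-m|$ is constant on pieces, each $(h_i-\sigma h_j)^2$ is at most $CQ(h)/\log^2n$. Apply Lemma A.2 to $G_2$. Whp,
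$$\sum_K(h_i-m)^2\le CD(h)\lesssim D(f)+\sum_K(f_i-h_i)^2.$$
Together with (A.2), this proves (a). $\square$

Call an agent *high* if $w_i\ge\log^2n$, and *low* otherwise. Let $\mathcal E^0(f)$ be the total energy of those links of $\mathcal G$ that have a low endpoint.

**Lemma A.4 (Unweighted inequality).** *Whp, $\mathcal G$ contains all high agents and a connected set of at least $cn$ low agents. Moreover, every $f$ has an admissible $m_0$ such that*
$$\sum_{i\in\mathcal G}w_i(f_i-m_0)^2\lesssim\mathcal E^0(f).$$

*Proof.* Apply Lemma A.3 to $U=\{i:w_i<W\}$. Let $m_0$ be the resulting number, and put $g=f-m_0$. Low agents have degree $\lesssim1$.

By Lemma A.3(b), whp each high agent $i$ has at least $cw_i$ neighbors in $K$. Summing (A.1) over these links gives
$$\sum_{i\text{ high}}w_ig_i^2\lesssim\mathcal E^0+\sum_Kg_j^2\lesssim\mathcal E^0.$$

Now consider the components of the network induced on the low agents outside $K$. Split those with at least $\log^2n$ agents into connected pieces of polylogarithmic size, each with at least $\log^2n$ agents. By Lemma A.3(b), whp every such piece has a link to $K$.

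Treat each smaller component as a single piece. It either has a link to $K$ or to a high agent, or it is a small component of the whole network. So $\mathcal G$ is the component containing $K$, and each piece $P\subset\mathcal G$ has a link to some agent $k(P)$ that is high or in $K$.

Summing along paths bounds $\sum_Pg_i^2$, up to a logarithmic factor, by $g_{k(P)}^2$ plus the energy of that link and of the links inside $P$. An agent $k$ serves at most $d_k\lesssim w_k$ pieces. Summing over pieces completes the proof. $\square$

Call a pair of levels $(x,y)$ *dense* if $N(x,y)$ and $N(y,x)$ are both at least $(\log n)^{3/2}$. We allow $x=y$. For $y\le x$, the smaller of the two numbers has order $\min\{yx^{-\beta},nx^{-1-\beta}\}$.

Let $a_x$ and $v_x$ be the mean and variance of $f$ on $V_x$. Put
$$\rho(x,y)^2=\frac1{|V_x||V_y|}\sum_{i\in V_x,\,j\in V_y}(f_i-\sigma f_j)^2=v_x+v_y+(a_x-\sigma a_y)^2.\tag{A.3}$$

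**Lemma A.5 (Dense pairs).** *Whp, for every dense pair, the links between $V_x$ and $V_y$ have total energy at least $c|V_x|N(x,y)\rho(x,y)^2$.*

*Proof.* Let $S$ be the sum in (A.3). Square the identity
$$f_i-\sigma f_j=(f_i-\sigma f_l)-(f_k-\sigma f_l)+(f_k-\sigma f_j)$$
and average over $k\in V_x$ and $l\in V_y$. Each term of $S$ is then at most $9S/\min\{|V_x|,|V_y|\}$. If $x=y$, the unordered pairs of distinct agents contribute at least $S/4$.

Thin the links so that each pair has probability $\underline p\min\{1,xy/n\}$. Apply Lemma A.2 and a union bound over pairs of levels. $\square$

## Appendix B. Proofs of Results in Section 3

### B.1 Proof Preliminaries

Let $\mathcal E=\mathcal E(f)=\sum c_{ij}(f_i-\sigma f_j)^2$, summed over the links of $\mathcal G$. This equals $\langle f,(\mathbf I-\sigma\mathbf T)f\rangle_\mu$. By the variational principle, $t_*\le R$ if, for both signs, every $f$ has an admissible $m$ with $\sum_i\mu_i(f_i-m)^2\le R\,\mathcal E$.

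Lower bounds come from the next lemma, which holds for any rule.

**Lemma B.1 (Echo chambers).** *Let $S\subset\mathcal G$, $u\in S$, and $v\in\mathcal G\setminus S$. Let $c(\partial S)$ be the total conductance of the links leaving $S$. Put $R=\min\{\mu_u,\mu_v\}/(4c(\partial S))$. Then $t_*\ge R$. If $R\ge4$, some $k\in\{u,v\}$ has $(\mathbf T^t)_{kk}-s_k\ge R/(4t_*)$ for all even $t\le R/4$.*

*Proof.* Let $e_l$ be the nonconstant members of a $\mu$-orthonormal eigenbasis of $\mathbf T$, with eigenvalues $\lambda_l$. Expand the indicator of $S$ in this basis. Cauchy–Schwarz gives
$$1\le c(\partial S)\sum_l\frac{(e_l(u)-e_l(v))^2}{1-\lambda_l}.$$
So for some $k\in\{u,v\}$, the numbers $\nu_l=\mu_ke_l(k)^2$ satisfy $\sum_l\nu_l/(1-\lambda_l)\ge R$. Since $\sum_l\nu_l\le1$, we get $t_*\ge R$.

It also follows that the indices with $\lambda_l\ge1-2/R$ have total $\nu$-mass at least $R/(2t_*)$. For these indices, $\lambda_l^t\ge1/2$ when $t\le R/4$. Now use $(\mathbf T^t)_{kk}-s_k=\sum_l\nu_l\lambda_l^t$. $\square$

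**Recentering.** Suppose all conductances are at least one, so that $\mathcal E^0\le\mathcal E$. Let $m$ be admissible, and let $S\subset\mathcal G$ have $|S|\gtrsim n$. Then
$$\sum_S(f_i-m)^2\lesssim\mathcal E\quad\Longrightarrow\quad\sum_{\mathcal G}w_i(f_i-m)^2\lesssim\mathcal E.\tag{B.1}$$
Indeed, comparing with Lemma A.4 on $S$ gives $n(m-m_0)^2\lesssim\mathcal E$, and $\sum_iw_i\le Cn$.

For the rest of this appendix, $\phi(d)=d^\alpha$. Every link then has $c_{ij}\approx(w_iw_j)^\alpha$, and $c_{ij}\asymp(w_iw_j)^\alpha$ if both endpoints are high. Define
$$M(x,y)=(xy)^\alpha|V_x|N(x,y)\asymp n\,\psi(xy),\qquad\psi(z)=z^{\alpha-\beta}\min\{1,n/z\}.$$

**Reduction for $\alpha>0$.** On each link, apply (A.1) to the less popular endpoint. For $g=f-m$, Lemma A.1(a) gives
$$\sum_i\mu_ig_i^2\le2\mathcal E+3\sum_ig_i^2\sum_{j>i}A_{ij}c_{ij}\lesssim\mathcal E+\sum_xH(x)\sum_{i\in V_x\cap\mathcal G}g_i^2,\tag{B.2}$$
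where $H(x)=\max_{y\le x}(xy)^\alpha(N(x,y)+1)$.

**Moments for $\alpha>0$.** Let $\mu_i^z$ be the part of $\mu_i$ that comes from links with $w_iw_j\le z$. Given that one or two specified links are present, $\mathbb Ed_i^k\le C_kw_i^k$ for every $k>0$. By Hölder's inequality, we may therefore replace degrees by popularities in first and second moments, at the cost of a constant. For $i\in V_x$, this gives
$$\mathbb E\mu_i^z\le\frac C{|V_x|}\sum_{y:\,xy\le z}M(x,y),\tag{B.3}$$
and
$$\mathbb E\sum_i(\mu_i^z)^2\le C\sum_x\frac{\big(\sum_yM(x,y)\big)^2}{|V_x|}+C\sum_{xy\le z}(xy)^\alpha M(x,y).\tag{B.4}$$
Taking $z=\Delta^2$ imposes no truncation.

### B.2 Proof of the First Part of Theorem 1

Recall that $n_{\rm eff}=Z^2/\sum_{\mathcal G}\mu_i^2$.

**Case $\alpha<\beta$.** The connected set of low agents in Lemma A.4 gives $Z\gtrsim n$. The neighbors of agent 1 in $V_1$ give $\mu_1\gtrsim\Delta^{1+\alpha}$. Since $n_{\rm eff}\le n$, it suffices to show that
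$$Z\lesssim n,\qquad\sum_{\mathcal G}\mu_i^2\lesssim n+\Delta^{2+2\alpha}.$$
These bounds give $n_{\rm eff}\approx\min\{n,n^2\Delta^{-2-2\alpha}\}$, which is the claim.

For $\alpha\le0$, both bounds follow from $\mu_i\le d_i^{1+\alpha}\lesssim w_i^{1+\alpha}$.

For $0<\alpha<\beta$, we have $\sum_yM(x,y)\le Cnx^{\alpha-\beta}$. So $\mathbb EZ\le Cn$, and the first sum in (B.4) is $\lesssim n+\Delta^{2+2\alpha}$. The second sum is $\lesssim n+nz^{2\alpha-\beta}$.

- If $\beta<1$, take $z=\Delta^2$. Then $nz^{2\alpha-\beta}=\Delta^{1-\beta+4\alpha}\le\Delta^{2+2\alpha}$.
- If $\beta\ge1$, take $z=(n\log^2n)^{1/\beta}$. By Lemma A.1(d), whp no link is lost. Then $nz^{2\alpha-\beta}\approx n^{2\alpha/\beta}\le\Delta^{2+2\alpha}$.

Markov's inequality completes this case.

**Case $\beta\le\alpha\le\alpha_c$.** Let $M_0=n^{1+\alpha-\beta}$. Put $B=M_0\log n$ if $\alpha\in\{\beta,1+\beta\}$, and $B=M_0$ otherwise. The formula for $\psi$ gives $M(x,y)\le CM_0$ and $\sum_yM(x,y)\le CB$.

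So $\mathbb EZ\le CB\log n$. The first sum in (B.4) is at most $CB^2$, because $\sum_x1/|V_x|\le C$. The second is at most $CM_0z^\alpha\log n$.

- If $\beta<1$, take $z=\Delta^2$. Then $z^\alpha=M_0$ when $\alpha=1+\beta$, and $z^\alpha\le M_0n^{-\eta}$ otherwise. In both cases the second sum is at most $CB^2$.
- If $\beta\ge1$, then $\alpha=\beta$. Take $z=(Ln\log n)^{1/\beta}$ for a large constant $L$. A link is lost with probability at most $C/L$, and the second sum is at most $CLB^2$.

Thus $Z=O_P(B\log n)$ and $\sum\mu_i^2=O_P(B^2)$.

For the reverse bounds, take a level $x\ge\Delta n^{-\eta}$ and an agent $i\in V_x$. Count its neighbors in the following levels $y$:

- all $y\in[n^\eta,n^{2\eta}]$, if $\alpha=\beta$;
- one level $y\asymp n/x$, if $\beta<\alpha<1+\beta$;
- all $y\in[n/x,n^{1+\eta}/x]$, if $\alpha=1+\beta$.

In each case $N(x,y)$ is at least a power of $n$, and $M(x,y)\asymp M_0$. Lemma A.1 gives $\mu_i\ge cB/|V_x|$. Hence whp $\mu_1\ge cB$ and $Z\ge cB\log n$. It follows that $n_{\rm eff}\asymp_P\log^2n$.

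**Case $\alpha>\alpha_c$.** It suffices to show that $Z/\max_i\mu_i=O_P(1)$.

Suppose $\beta\le1$. Then $\psi(z)z^{-\eta}$ is increasing on $[1,\Delta^2]$, so $\mathbb EZ\le Cn\psi(\Delta^2)=C\Delta^{2\alpha}$. Since $\Delta^2\ge n$, we have $p_{1j}\ge\underline p/j$. So agent 1 is linked to one of the agents $2,\dots,k$ with a probability that tends to one as $k\to\infty$, uniformly in $n$. Such a link gives $\mu_1\ge c_k\Delta^{2\alpha}$.

Suppose $\beta>1$. Put $z_n=(n\log n)^{1/\beta}$, and let $L$ be a large constant. With probability at least $1-CL^{-\beta}$, no link has $w_iw_j>Lz_n$. By (B.3), the truncated total has mean at most
$$Cn\log n\,(Lz_n)^{\alpha-\beta}=CL^{\alpha-\beta}z_n^\alpha.$$
Thus $Z=O_P(z_n^\alpha)$.

Since $z_n\le\Delta^2n^{-\eta}$, at least $c\log n$ pairs of levels $x>y\ge n^\eta$ satisfy $z_n/L\le xy<2z_n/L$. Each pair carries at least $cL^\beta/\log n$ links in expectation. With probability at least $1-e^{-cL^\beta}-o(1)$, some link of $\mathcal G$ therefore has conductance at least $c(z_n/L)^\alpha$. Hence
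$$Z\asymp_P\max_i\mu_i\asymp_Pz_n^\alpha.\tag{B.5}$$
This proves the first part. $\square$

### B.3 Proof of the Second Part of Theorem 1

When $0<\alpha<\beta<1$, let $\vartheta$ be the smaller root of $\vartheta(1-\vartheta)=\alpha(\beta-\alpha)$. Put
$$\gamma=1+\alpha-\vartheta,\qquad r=\frac{\alpha}{1-\vartheta}.$$
Then $\Delta^\vartheta=n^\theta$ and $\vartheta=r(\beta-\alpha)$. Direct substitution gives
$$1+\alpha-r(\beta-\alpha)=\gamma,\qquad1+r(\gamma-\beta)=\gamma.\tag{B.6}$$
Both $u=\alpha$ and $u=1-\alpha/\beta$ satisfy $u(1-u)>\alpha(\beta-\alpha)$, so both exceed $\vartheta$. Consequently $\gamma>1$ and $r<\beta$.

#### Lower Bound

Since $t_*\ge1$, only the cases with $\theta>0$ need proof. Each uses Lemma B.1.

**Case $\alpha<0$.** Take two paths $1,u,v$ and $1,u',v'$ from Lemma A.1(c), and let $S=\{u,v\}$. For any rule, $\mu_v=\mu_{v'}=\phi(1)\phi(2)$ and $c(\partial S)=\phi(2)\phi(d_1)$. Therefore
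$$t_*\ge\frac{\phi(1)}{4\phi(d_1)}.\tag{B.7}$$
For the power rule, this is at least $c\Delta^{|\alpha|}$.

**Case $0<\alpha<\beta\le1$.** If $\beta<1$, use the $\gamma$ and $r$ above. If $\beta=1$, use $r=1$ and $\gamma=\max\{2\alpha,1+\varepsilon\}$ for an arbitrary $\varepsilon>0$. In both cases $\gamma>\beta$, and the two left sides in (B.6) are at most $\gamma$.

Fix a small $\delta\in(0,1/2)$. Let $S$ consist of agent 1 and all agents reachable from it by a path in which every step $i\to j$ has $w_j\le\delta w_i^r$. Agent 2 is not in $S$, since $w_2>w_1/2$. Every link from $i\in S$ to $j\notin S$ has $w_j>\delta w_i^r$.

Sum over such paths followed by one boundary link. All these links are distinct, so $\mathbb E\sum_{ij\in\partial S}(w_iw_j)^\alpha\le F(1)$, where $F$ is defined recursively by
$$F(i)=\sum_{w_j>\delta w_i^r}\frac{\overline p\,w_iw_j}n(w_iw_j)^\alpha+\sum_{w_j\le\delta w_i^r}\frac{\overline p\,w_iw_j}nF(j).$$
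For every $y>0$,
$$\frac1n\sum_{w_j>y}w_j^{1+\alpha}\le Cy^{\alpha-\beta},\qquad\frac1n\sum_{w_j\le y}w_j^{1+\gamma}\le Cy^{\gamma-\beta}.$$
Suppose $F(j)\le Lw_j^\gamma$ for all agents $j$ less popular than $i$. Then
$$F(i)\le\big(C\delta^{\alpha-\beta}+CL\delta^{\gamma-\beta}\big)w_i^\gamma.$$
Choose $\delta$ with $C\delta^{\gamma-\beta}\le1/2$, and then $L=2C\delta^{\alpha-\beta}$. By induction, $F(1)\le L\Delta^\gamma$.

Markov's inequality gives $c(\partial S)\lesssim\Delta^\gamma$ whp. Since $\mu_i\ge d_i^{1+\alpha}$, both $\mu_1$ and $\mu_2$ are at least $c\Delta^{1+\alpha}$. Hence $t_*\gtrsim\Delta^{1+\alpha-\gamma}$. This is $\Delta^\vartheta$ for $\beta<1$, and $\Delta^{\min\{1-\alpha,\,\alpha-\varepsilon\}}$ for $\beta=1$, as required.

**Case $\beta>1$, $\alpha>0$.** Call a pair *heavy* if one of its agents has popularity above a constant $W_0$. Put $h(i)=w_i$ if $w_i>W_0$, and $h(i)=\delta w_i$ otherwise.

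The average $n^{-1}\sum w_j^2$ is bounded, and the part with $w_j>W_0$ tends to zero as $W_0\to\infty$. Choosing first $\delta$ small and then $W_0$ large, we get
$$\sum_{j:\,ij\text{ heavy}}p_{ij}h(j)\le h(i)/2\qquad\text{for all }i.$$
Let $S(u)$ be the component of $u$ in the network of heavy links. Counting paths gives, for fixed $u\ne v$,
$$\mathbb E\sum_{j\in S(u)}w_j\le Cw_u,\qquad\mathbb P(v\in S(u))\le Cw_uw_v/n=o(1),$$
where the last step uses $\Delta^2=o(n)$. The links leaving $S(u)$ are not heavy, so they have conductance $\lesssim1$. Thus $c(\partial S(u))\lesssim w_u$ whp. Taking $u=1$ and $v=2$ gives $t_*\gtrsim\Delta^\alpha$.

Next take a level $x\asymp n^{1/(2\beta)}/\log n$, and split $V_x$ into two halves. Each half contains at least $cnx^{-2\beta}\to\infty$ links in expectation, so whp each contains a link. Let $uu'$ and $vv'$ be the lexicographically first links in the two halves.

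Given these choices, every other pair is either absent or independent with its original probability. So the path counts above still hold for the network without these two links. Whp the heavy components of $u$ and $u'$ in that network avoid $v$ and $v'$, and their union $S$ has $c(\partial S)\lesssim x$. Since $\mu_u,\mu_v\ge cx^{2\alpha}$, we get
$$t_*\gtrsim x^{2\alpha-1}\approx n^{(2\alpha-1)/(2\beta)}.$$

#### Upper Bound

Unless stated otherwise, $g=f-m_0$ with $m_0$ from Lemma A.4.

**Case $\alpha\le0$.** A link with a low endpoint has conductance $\gtrsim\Delta^\alpha$, so $\mathcal E^0\lesssim\Delta^{|\alpha|}\mathcal E$. Also $\mu_i\le d_i\lesssim w_i$. Lemma A.4 gives $t_*\lesssim\Delta^{|\alpha|}$.

**Case $\beta>1$, $\alpha>0$.** By Lemma A.1(d), whp every link has $w_iw_j\lesssim n^{1/\beta}$. So in (B.2) we may restrict the maximum defining $H$ to $xy\lesssim n^{1/\beta}$. Lemma A.4 then gives
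$$t_*\lesssim\max\big\{x^\alpha y^{\alpha-\beta}+x^{\alpha-1}y^\alpha:\ y\le x\le\Delta,\ xy\lesssim n^{1/\beta}\big\}.$$
The second term is at most $(xy)^{\alpha-1/2}\lesssim1+n^{(2\alpha-1)/(2\beta)}$.

The first term is at most $\Delta^\alpha$ if $\alpha\le\beta$. If $\alpha>\beta$, it equals
$$(xy)^{\alpha-\beta}x^\beta\lesssim n^{\alpha/\beta-1/(1+\beta)}\le n^{(2\alpha-1)/(2\beta)}.$$

**Case $0<\alpha<\beta<1$.** Put $Q(x)=x^\gamma\sum_{V_x\cap\mathcal G}g_i^2$. We claim that $Q(x)\lesssim\mathcal E$ uniformly in $x$.

Let $L=(\log n)^k$ for a large constant $k$. If $x^{\beta-r}\le2L$, then $x\lesssim1$ and the claim follows from Lemma A.4.

Otherwise let $y$ be the level in $[Lx^r,2Lx^r)$, so that $y\le x^\beta<x$. By Lemma A.1(a), each agent of $V_x$ has at least $cxy^{-\beta}$ neighbors in $V_y$, and each agent of $V_y$ has at most $C\log n$ neighbors in $V_x$. Summing (A.1) over these links gives
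$$xy^{-\beta}\sum_{V_x}g_i^2\le C(xy)^{-\alpha}\mathcal E+C\log n\sum_{V_y}g_j^2.$$
Multiply by $x^{\gamma-1}y^\beta$. By (B.6), the powers of $x$ cancel, and we get
$$Q(x)\le CL^{\beta-\alpha}\mathcal E+C(\log n)L^{\beta-\gamma}Q(y).$$
Since $\gamma>\beta$, the last coefficient is at most $1/2$ for large $k$. Induction on the level proves the claim.

Finally, $H(x)\le Cx^{1+\alpha}$. So (B.2) gives $t_*\lesssim\Delta^{1+\alpha-\gamma}=\Delta^\vartheta$.

**Case $\beta<1$, $\alpha\ge\beta$.** Put $M^*(x)=\max_{y\le x}M(x,y)$. Here $N(x,y)\ge c$ for $y\le x$, so $H(x)\le CM^*(x)/|V_x|$. By (B.2), we obtain $t_*\lesssim1$ once we find a single admissible $m$ such that
$$\frac1{|V_x|}\sum_{V_x\cap\mathcal G}(f_i-m)^2\lesssim\frac{\mathcal E}{M^*(x)}\qquad\text{for every level }x.\tag{B.8}$$

Let $x_-$ be the smallest level with $x_-^{1-\beta}\ge\log^2n$. Let $x_+$ be the largest level not exceeding $\Delta/\log^2n$. Let $x_*=x_+$ if $\alpha\ge1+\beta$. Otherwise let $x_*$ be the level in $(\sqrt n/2,\sqrt n\,]$. Take $m=a_{x_*}$ if $\sigma=1$, and $m=0$ otherwise.

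A *chain* is a sequence of $O(\log n)$ levels $x_0,\dots,x_k$, all at least $x_-$, in which consecutive pairs are dense and $x_{k-1}=x_k=x_*$. By (A.3), for either sign,
$$v_{x_0}\le\rho(x_0,x_1)^2,\qquad|a_{x_0}-m|\le\sum_l\rho(x_l,x_{l+1}).$$
Lemma A.5 gives $M(x_l,x_{l+1})\rho(x_l,x_{l+1})^2\le C\mathcal E$. Therefore
$$\frac1{|V_{x_0}|}\sum_{V_{x_0}}(f_i-m)^2\lesssim\frac{\mathcal E}{\min_lM(x_l,x_{l+1})}.\tag{B.9}$$

*Levels $x_-\le x\le x_+$.* If $x\le x_*$, use the chain $x,2x,\dots,x_*,x_*$. The function $\psi$ is nondecreasing on $[1,x_*^2]$, so every pair in the chain has $M\ge cM^*(x)$.

If $x=2^kx_*$ with $k\ge1$, then $\alpha<1+\beta$. Use the chain
$$2^kx_*,\ 2^{-k}x_*,\ 2^{k-1}x_*,\ 2^{-(k-1)}x_*,\ \dots,\ x_*,\ x_*.$$
Consecutive products have order $n$, where $\psi$ attains its maximum. The pairs are dense because $nx^{-1-\beta}\ge\log^2n$. In both cases, (B.9) gives (B.8).

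*Levels $x>x_+$.* Let $y$ be the second term of the chain from $x_+$. Then $x_+y\ge cn$. Since $|V_{x_+}|\lesssim1$, we have
$$M^*(x)\approx M(x_+,y)\approx|V_y|(x_+y)^\alpha.$$
By (B.9), applied to the same chain started at $y$ (or to the chain $x_+,x_+$ if $y=x_+$), the average of $(f-m)^2$ on $V_y$ is $\lesssim\mathcal E/M^*(x)$. Each $i\in V_x$ has at least $c|V_y|$ neighbors in $V_y$. Averaging (A.1) over them gives $(f_i-m)^2\lesssim\mathcal E/M^*(x)$.

*Levels $x<x_-$.* For $x\le x_-$ we have $M^*(x)\approx|V_x|\approx n$. Since (B.8) holds at $x_-$, it follows for smaller levels from (B.1) with $S=V_{x_-}$.

**Case $\beta=1$, $\alpha>0$.** Here $\Delta=\sqrt n$ and $H(x)\le C(x^{1+\alpha}+x^{2\alpha})$. If $\alpha\le1/2$, then Lemma A.4 and (B.2) give $t_*\lesssim\Delta^\alpha$.

Let $\alpha>1/2$. Fix a large integer $J$, and put $x_k=n^{k/(2J)}$ for $0\le k\le J$. For $1\le k\le J-2$, let $U_k=\{i:x_k\le w_i<Lx_k\}$, where $L$ is a large constant.

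We have $|U_k|\asymp n/x_k^2$ and $n^{-1}\sum_{U_k}w_i^2\to2\log L$. By the giant-component criterion in Appendix A, Lemma A.3 applies to $U_k$. It gives a core $K_k$ and an admissible $m_k$ with
$$x_k^{2\alpha}\sum_{K_k}(f_i-m_k)^2\lesssim\mathcal E.$$

Let $Y_k=\{i:w_i\ge x_{k+1}\}$. By Lemma A.3(b), whp each agent of $Y_k$ has a neighbor in $K_k$, since the expected number is at least $cn^{1/(2J)}$. By Lemma A.1(a), each agent of $K_k$ has $\lesssim1$ neighbors in $Y_k$. So (A.1) gives
$$x_k^{2\alpha}\sum_{Y_k}(f_i-m_k)^2\lesssim\mathcal E.\tag{B.10}$$
By Lemma A.4, this also holds for $k=0$ with $Y_0=\mathcal G$.

Comparing two consecutive cases of (B.10) on $Y_{k+1}$ gives
$$(m_k-m_{k+1})^2\le n^{C/J}\,\frac{\mathcal E}{nx_k^{2\alpha-2}},$$
where $C$ depends only on $\alpha$. Take $m=m_0$ if $\alpha\le1$, and $m=m_{J-2}$ otherwise. The denominators are nondecreasing as we move toward the chosen index. So the same bound holds for $(m_k-m)^2$, with a larger $C$.

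Since $|Y_k|\le n/x_k^2$, we may replace $m_k$ by $m$ in (B.10) at the cost of a factor $n^{C/J}$. Every $i\in\mathcal G$ lies in some $Y_k$ with $w_i\le x_{k+2}$. Therefore
$$\sum_{\mathcal G}w_i^{2\alpha}(f_i-m)^2\le n^{C/J}\mathcal E.$$
By (B.2), whp $t_*\le n^{C/J}\max\{1,\Delta^{1-\alpha}\}$. Since $J$ is arbitrary, the proof of Theorem 1 is complete. $\square$

## Appendix C. Proofs of Results in Section 4

**Proof of Proposition 1.** The threshold follows from Theorem 1. Now let $\alpha>\beta>1$. With probability at least $1-CL^{-\beta}$, agent 1 has no neighbor with popularity above $L\Delta^{1/\beta}$. By (B.3), the truncated mean of $\mu_1$ is at most
$$C\Delta^{1+\alpha}(L\Delta^{1/\beta})^{\alpha-\beta}=CL^{\alpha-\beta}n^{\alpha/\beta}.$$
So $\mu_1=O_P(n^{\alpha/\beta})$. Combine this with (B.5). $\square$

**Proof of Proposition 2.** Expected degrees have order $w_j$. For $\alpha<\beta$, the denominator of $T^*_{ij}$ is at most $Cw_in^{-1}\sum_jw_j^{1+\alpha}\le Cw_i$. Hence $T^*_{ij}\ge c/n$ for all $j\in V_1\setminus\{i\}$. Any two rows of $\mathbf T^*$ are thus within $1-c$ in total variation, and so $|\lambda_2(\mathbf T^*)|\le1-c$.

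For the second part, the conditional mean square equals $\sum_j((\mathbf T^t)_{uj}-s_j)^2$, which is at least $((\mathbf T^t)_{uu}-s_u)^2$. For small $\varepsilon$, the lower bounds in Appendix B.3 apply Lemma B.1 with $R\ge n^{\theta-\varepsilon/5}$. Also $t_*\le n^{\theta+\varepsilon/5}$ whp. The second statement of Lemma B.1 gives the claim. $\square$

**Proof of Theorem 2.** Here $\beta<1$. Parts 1 and 2 use only the event of Lemma A.1 for their bounds, so these hold for all rules at once.

*Part 1.* Let $k=\lceil n^\eta\rceil$ and $S=\{i\in\mathcal G:d_i\ge k\}$. Then $|S|\le Cnk^{-1-\beta}$. If the links touching $S$ carry at least half of the total conductance, then $\sum_Ss_i\ge1/4$. In that case $n_{\rm eff}\le16|S|$.

Otherwise $Z\le Cn\phi(k)^2$. Agent 1 has at least $c\Delta k^{-\beta}$ neighbors in $S$, so $\mu_1\ge c\Delta k^{-\beta}\phi(k)^2$. Hence
$$n_{\rm eff}\le s_1^{-2}\le Ck^{2\beta}n^{2\beta/(1+\beta)}.$$
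Since $2\beta/(1+\beta)<1$, both bounds are at most $n^{1-c}$ for small $\eta$.

*Part 2.* Every link of $\mathcal G$ has an endpoint of degree at least two. So $Z\le Cn\phi(1)\phi(2)$. Lemma A.1(c) gives $\mu_1\ge c\Delta\phi(2)\phi(d_1)$. With (B.7),
$$s_1\ge c\,\frac\Delta n\,\frac{\phi(d_1)}{\phi(1)}\ge\frac{c\Delta}{n\,t_*}.$$
Now use $n_{\rm eff}\le s_1^{-2}$. Sharpness follows from Theorem 1, because $2(\beta-\alpha)/(1+\beta)=2\beta/(1+\beta)+2\theta\le1$ in the stated range.

*Part 3.* Let $S=\{i:\ell\le d_i\le\ell\log n\}$, and let $x$ be a level of order $\ell\sqrt{\log n}$. By Lemma A.1(b), $V_x\subset S$, and every $i\in S$ has $w_i\ge c\ell$. In particular $S\subset\mathcal G$. Since $\ell x^{-\beta}\ge c(\log n)^{3/2}$, every agent of $S$ has a neighbor in $V_x$.

The pair $(x,x)$ is dense, and links inside $S$ have conductance $n^2$. Let $m=a_x$ if $\sigma=1$, and $m=0$ otherwise, and put $g=f-m$. Lemma A.5 gives $n^2\sum_{V_x}g_i^2\lesssim\mathcal E$.

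Degrees in $S$ are $\lesssim1$, so (A.1) extends this bound to all of $S$. Since $|V_x|\gtrsim n$, we may also apply (B.1). Thus
$$n^2\sum_Sg_i^2\lesssim\mathcal E,\qquad\sum_{\mathcal G}w_ig_i^2\lesssim\mathcal E.$$

Now split $\sum_i\mu_ig_i^2=\sum_{\text{links}}c_{ij}(g_i^2+g_j^2)$ into two parts. Links that avoid $S$ have conductance one and contribute at most $\sum_id_ig_i^2\lesssim\mathcal E$. By (A.1), the other links contribute at most $2\mathcal E+3n^2\sum_Sd_ig_i^2\lesssim\mathcal E$. Hence $t_*\lesssim1$.

Finally, $\mu_i\le n^2d_i\lesssim n^2$ on $S$, and $\mu_i\le nd_i\le n^2$ elsewhere. Also $Z\ge n^2|V_x|\gtrsim n^3$. Therefore $\max_is_i\lesssim1/n$, and so $n_{\rm eff}\approx n$. $\square$
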